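\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
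\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mm}{\mathbf{m}}

\title{The components of the wobbly divisor in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every irreducible component of the global nilpotent cone of a curve is conormal to a substack of the moduli stack of vector bundles. For any rank $n$ and a general curve of large genus $g$, we give a closed formula for the codimensions of all these substacks. This lists the irreducible components of the wobbly divisor, the locus where the restricted Hitchin map is not proper. On an arbitrary curve we show that the number of these components is $w_ng^{n-1}+O(g^{n-2})$, with an explicit constant $w_n>0$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective curve $X$ over $\CC$, of genus $g\geq 2$ and with canonical bundle $K$. Let $\Bun$ be the stack of vector bundles of rank $n$ and degree $d$ on $X$. A bundle is very stable if its only nilpotent Higgs field is zero, and wobbly otherwise. Pauly and Pe\'on-Nieto \cite{PPN} showed that a stable bundle $E$ is wobbly exactly when the Hitchin map is not proper on $H^0(X,\End(E)\otimes K)$. The same locus contains the singularities of Hecke eigensheaves, and it is basic to the programme of Donagi and Pantev \cite{DP}. One would therefore like to know what it consists of.

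Drinfeld announced that the wobbly locus has pure codimension one \cite[Remarque 3.6]{L}. Proofs were given by Pal and Pauly \cite{PP} for $n=2$, by Pal \cite{P} for coprime $n$ and $d$, and by F{\ae}rgeman and Kj{\ae}rsgaard \cite{FK} in general. Pal and Pauly also found its irreducible components for $n=2$. They come from about half of the components of the nilpotent cone, the others projecting onto loci of higher codimension. In higher rank the Segre strata are understood \cite{Hi,RT}, and the components of the cone of length two are studied in \cite{PN}, but we have found no list of the wobbly components in the literature.

To give one we need some notation. A \emph{type} is a sequence $\alpha=((m_1,\delta_1),\dots,(m_l,\delta_l))$ of pairs of integers with sum $(n,d)$, such that $m_1\geq\dots\geq m_l\geq1$, and $\delta_i\geq\delta_{i+1}$ whenever $m_i=m_{i+1}$. Put $\kappa=g-1$. Let $\Lambda_\alpha$ be the closure of the locus of nilpotent Higgs bundles $(E,\phi)$ for which $\ker\phi^i/\ker\phi^{i-1}$ has rank $m_i$ and degree
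\[
\delta_i+\kappa\big((i-1)m_i-m_{i+1}-\dots-m_l\big).
\]
The $\Lambda_\alpha$ are the irreducible components of the nilpotent cone. This is the classification of Bozec \cite[\S2.2]{B}, based on \cite{S}, written in different coordinates. The cone is Lagrangian \cite{L}, so $\Lambda_\alpha$ is the conormal variety of an irreducible closed substack $Z_\alpha\subset\Bun$. Let $c(\alpha)$ be the codimension of $Z_\alpha$.

Let $\pi$ be a partition of $\{1,\dots,l\}$ into an ordered sequence of blocks. Put $\epsilon_{ij}=1$, $0$ or $-1$ according as the block of $i$ precedes, equals or follows that of $j$. Define
\begin{equation}\label{eq chi}
d_i^\pi=\delta_i-\kappa\sum_j\epsilon_{ij}\min(m_i,m_j),\qquad
\chi_\pi(\alpha)=\sum_{\epsilon_{ij}=1}\big(m_jd_i^\pi-m_id_j^\pi+\kappa m_im_j\big).
\end{equation}
Let $b(\pi)$ be the number of blocks with at least two elements, and set
\[
\nu(\alpha)=\max_\pi\big(\chi_\pi(\alpha)+b(\pi)\big).
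\]
The trivial partition, with one block, is allowed here. The main result is the following.

\begin{theorem}\label{thm general}
For every $n$ there is an integer $g_0(n)$ such that, on a general curve of genus $g\geq g_0(n)$, we have $c(\alpha)=\nu(\alpha)$ for all types $\alpha$ of rank $n$ and of any degree.
\end{theorem}

We do not compute $g_0(n)$, and we do not decide whether the equality holds in small genus or on special curves. For those we prove a weaker statement.

\begin{theorem}\label{thm every}
For every $n$ there is a constant $C_n$ such that, on every curve of genus $g\geq2$ and for every type $\alpha$ of rank $n$,
\[
\nu(\alpha)\leq c(\alpha)\leq\nu(\alpha)+C_n.
\]
Moreover $c(\alpha)=1$ if $l\geq2$ and $\chi_\pi(\alpha)\leq-C_n$ for all non-trivial $\pi$.
\end{theorem}

Here is an outline of the proof. The bound $c\geq\nu$ is a dimension count. For the opposite bound we write $c(\alpha)$ as $h^0$ of a symplectic bundle on $X$. Gluing on a curve whose symplectic bundle has no sections cannot increase this number. This reduces the problem to types near the edges of the cone $\{\chi_\pi\leq0\}$. One edge comes from the Jacobson--Morozov $\SL_2$, and there we remove the unwanted sections by local modifications. Along every other edge the bundle is an almost general extension of two bundles of smaller rank, and we use induction.

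Let $P_n\subset\RR^{n-1}_{\geq0}$ be the polytope defined by the inequalities
\[
\sum_{\substack{i<j\\ \text{in different intervals}}}(a_i+\dots+a_{j-1})\ \leq\ \frac{n^3-\sum r_k^3}{3}-\frac{n^2-\sum r_k^2}{2},
\]
one for each division of $\{1,\dots,n\}$ into intervals of lengths $r_1,\dots,r_s$.

\begin{corollary}\label{cor}
Let $n\geq2$. On a general curve of genus $g\geq g_0(n)$ the irreducible components of the wobbly locus are the $Z_\alpha$ with $\nu(\alpha)=1$, and these are distinct. On any curve of genus $g$ the number of irreducible components is
\[
\tfrac1n\operatorname{vol}(P_n)\,g^{n-1}+O(g^{n-2}),
\]
with an implied constant depending only on $n$.
\end{corollary}

For $n=2$ the condition $\nu(\alpha)=1$ reads $\delta_1-\delta_2\leq g$, in agreement with \cite{PP}. For $n=3$ it reads $|\delta_1-2\delta_2|\leq g$ if $l=2$, and
\[
2a_1+a_2\leq4g-4,\qquad a_1+2a_2\leq4g-4,\qquad 2a_1+2a_2\leq5g-4
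\]
if $l=3$, where $a_i=\delta_i-\delta_{i+1}$. This gives $\frac78g^2+O(g)$ components.

\section{Preliminaries}

This section sets up the gluing construction used in both proofs. Fix $m_1,\dots,m_l$. A \emph{class} is a vector $\gamma=(\delta,\kappa)\in\RR^l\times\RR$. It is \emph{dominant} if $\delta_i\geq\delta_{i+1}$ whenever $m_i=m_{i+1}$. A type in genus $g$ is thus an integral dominant class with $\kappa=g-1$, and \eqref{eq chi} defines linear forms on classes. For $I\subset\{1,\dots,l\}$ let $\varpi_I$ be the class with $\delta_i=m_i$ for $i\in I$ and all other coordinates zero. Put $\mm=\varpi_{\{1,\dots,l\}}$ and $u=(0,1)$. Adding $\mm$ corresponds to tensoring by a line bundle, and it changes neither $c$ nor any $\chi_\pi$.

We record three properties of $\chi_\pi$. First, put $w_i=\sum_j\epsilon_{ij}m_j$. Then
\[
\chi_\pi(\gamma)=\sum_iw_i\delta_i-\kappa\sum_{\epsilon_{ij}=1}\big((w_i-w_j)\min(m_i,m_j)-m_im_j\big).
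\]
Since $w_i-w_j\geq m_i+m_j$ in the last sum, $\chi_\pi(u)<0$ for non-trivial $\pi$. Reversing $\pi$ changes the sign of the first sum only.

Second, call $\pi$ \emph{admissible} if $\epsilon_{ij}\geq0$ whenever $i<j$ and $m_i=m_j$. Any $\pi$ can be made admissible by exchanging indices with the same $m_i$. This preserves $b(\pi)$ and does not decrease $\chi_\pi$ on dominant classes.

Third, each block of $\pi$ has a class $\gamma_a=((d^\pi_i)_i,\kappa)$, where $i$ runs over the block. If $\pi'$ refines $\pi$ by partitions $\pi_a$ of the blocks, then
\begin{equation}\label{eq refine}
\chi_{\pi'}(\gamma)=\chi_\pi(\gamma)+\sum_a\chi_{\pi_a}(\gamma_a).
\end{equation}

Let $\OO\subset\fg=\mathfrak{gl}_n$ be the nilpotent orbit whose Jordan diagram has columns $m_i$. Its largest Jordan block has size $l$. An admissible total order $\sigma$ on $\{1,\dots,l\}$ gives a Springer resolution $\widetilde\OO_\sigma\to\overline\OO$. This is the cotangent bundle of the variety of flags whose successive quotients have dimensions $m_i$, taken in the order $\sigma$.

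Exchanging two adjacent unequal dimensions is a flop. It is an isomorphism where the nilpotent induces a map of maximal rank between the two quotients, and this fails only in codimension $\geq2$. Hence all the $\widetilde\OO_\sigma$ share a $\GL_n\times\CC^*$-invariant open subset $\widetilde\OO^\circ\supset\OO$, with complements of codimension $\geq2$, on which all these ranks are maximal.

Let $Y$ be any smooth projective curve, $L$ a line bundle of degree $2\kappa$ on $Y$, and $\gamma=(\delta,\kappa)$ an integral class. Let $\Ll^\sigma_\gamma$ be the stack of triples $(E,F,\phi)$ of the following kind. The flag $F$ of $E$ has quotients of ranks $m_i$ and degrees $d_i^\sigma$, in the order $\sigma$. The field $\phi$ lies in $H^0(\fn_F\otimes L)$ and is generically in $\OO$. Here $\fp_F\subset\End(E)$ is the stabilizer of $F$ and $\fn_F$ is its nilradical. The pair $(F,\phi)$ is a section of a bundle with fibre $\widetilde\OO_\sigma$, as in the description of Gaiotto's Lagrangians in \cite{GR}. We call the triple \emph{good} if this section stays in $\widetilde\OO^\circ$.

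\begin{proposition}\label{prop good}
The stack $\Ll^\sigma_\gamma$ is smooth, and it is non-empty exactly when $\gamma$ is dominant. The good triples form a dense open substack, which does not depend on $\sigma$.
\end{proposition}

\begin{proof}
Deformations are governed by the complex $\fp_F\to\fn_F\otimes L$, whose cokernel has finite support. So its $\mathbb H^2$ vanishes, also after twisting by $\Oo(-p)$ for any $p\in Y$. Thus the stack is smooth, and so is its evaluation map at $p$ to $[\widetilde\OO_\sigma/\GL_n]$. It follows that good triples are dense.

Suppose that adjacent quotients $S,Q$ of a good triple have ranks $m_i>m_j$. The flop replaces them by $Q\otimes L^{-1}\subset S$ and by an extension of $Q$ by $S/(Q\otimes L^{-1})$. The degrees change by $\mp2\kappa m_j$, as in \eqref{eq chi}. So the good locus is independent of $\sigma$.

For the natural order, $F$ is the flag of kernels. Its quotients $E_i$ come with injections $E_{i+1}\to E_i\otimes L$, of colength $\delta_i-\delta_{i+1}$ if $m_i=m_{i+1}$. Such injections exist exactly for dominant $\gamma$, and then $E=\bigoplus E_i$ gives a triple.
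\end{proof}

Let $\Tt$ be the pull-back of the vertical tangent bundle by the section $(F,\phi)$. It has a symplectic form with values in $L$. Where $\phi$ lies in $\OO$, it is the subbundle $[\phi,\End(E)]$ of $\End(E)\otimes L$. If $\sigma$ refines $\pi$, then $\pi$ determines a coarser flag, with stabilizer $\fp_\pi$ and nilradical $\fn_\pi$. Its quotients carry triples of classes $\gamma_a$, and $\Tt$ has a filtration with successive quotients
\begin{equation}\label{eq filtration}
\fn_\pi\otimes L,\qquad\bigoplus\nolimits_a\Tt_a,\qquad\End(E)/\fp_\pi .
\end{equation}

\begin{proposition}\label{prop c}
Let $Y=X$, $L=K$, and let $\alpha$ be a type.
\begin{itemize}
\item[(a)] $c(\alpha)$ is the minimum of $h^0(\Tt)$ on $\Ll_\alpha^\sigma$.
\item[(b)] $c(\alpha)\geq\nu(\alpha)$.
\item[(c)] If $(I,I^c)$ is admissible and $r=\sum_{i\in I}m_i$, then $c(\alpha+\varpi_I)\leq c(\alpha)+r(n-r)$.
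\end{itemize}
\end{proposition}

\begin{proof}
(a) By Proposition \ref{prop good}, $\Ll^\sigma_\alpha$ is smooth and birational to $\Lambda_\alpha$. The general non-empty fibre of $\Ll_\alpha^\sigma\to\Bun$ is therefore smooth of dimension $c(\alpha)$. The tangent space to any fibre is $H^0(\Tt)$.

(b) Let $\pi$ be admissible. A general $E\in Z_\alpha$ has a flag with quotients in the $Z_{\alpha_a}$. Bundles with such a flag form a stack of dimension $\dim\Bun-\chi(\fn_\pi\otimes K)-\sum c(\alpha_a)$. By Riemann--Roch $\chi(\fn_\pi\otimes K)=\chi_\pi(\alpha)$, and $c(\alpha_a)\geq1$ for each block with at least two elements.

(c) Take a general triple, its subbundle $S$ corresponding to $I$, and a general point $p$. The push-out along $S\to S(p)$ is a triple of class $\alpha+\varpi_I$. Locally at $p$ the filtration \eqref{eq filtration} splits, and the new bundle $\Tt$ is obtained by twisting its three pieces by $\Oo(p)$, $\Oo$ and $\Oo(-p)$. The first piece has rank $r(n-r)$.
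\end{proof}

Choose a homomorphism $\SL_2\to\GL_n$ with standard triple $e,h,f$ and $e\in\OO$. Let $x,y$ be the standard basis of $\CC^2$, so that $e=x\partial_y$ and $f=y\partial_x$. Identify $\mathfrak{sl}_2$ with $\Sym^2\CC^2$ in such a way that $e=x^2$. Write
\[
\fg=\bigoplus_{j\geq0}M_j\otimes\Sym^j\CC^2,\qquad V=\bigoplus_{j\geq1}M_j\otimes\Sym^{j-1}\CC^2 .
\]
For $0\neq\ell\in\CC^2$ the tangent space to $\OO$ at $\ell^2$ is $\ell V\subset\fg$. Let $V_j$ denote the weight spaces of $h$ on $V$.

A \emph{configuration} on $(Y,R)$, where $R$ is a divisor on $Y$, is a good triple with $L=K_Y(-2R)$ whose value at each point of the support of $R$ lies in $\OO$. Its class has $\kappa=g(Y)-1-\deg R$. We put $\Nn=\Tt(R)$. This bundle has a symplectic form with values in $K_Y$.

For example, let $\theta$ be a theta characteristic with $h^0(\theta)=0$; every curve has one. Let $\CC^n=\bigoplus E_w$ be the weight decomposition. The \emph{standard configuration} is
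\begin{equation}\label{eq standard}
E=\bigoplus_wE_w\otimes\theta^{-w}(wR),\qquad\phi=e,\qquad\Nn=\bigoplus_jV_j\otimes\theta^{1-j}(jR).
\end{equation}
Summing the weights on $\ker e^i/\ker e^{i-1}$ shows that its class is $\kappa u$.

\begin{lemma}\label{lem glue}
Consider configurations on $(Y_1,R_1)$ and $(Y_2,R_2)$, with $H^0(\Nn_2)=0$. Suppose that $R_1$ has multiplicity $k\geq0$ at $p_1$, that $R_2$ has multiplicity $-k-1$ at $p_2$, and that $\phi_1(p_1)\in\OO$. Smooth the curve obtained by identifying $p_1$ with $p_2$, and let $R$ be a deformation of the remaining parts of $R_1$ and $R_2$. Then a nearby fibre $(Y,R)$ carries a configuration whose class is the sum of the two classes, and $h^0(\Nn)\leq h^0(\Nn_1)$. If $Y_2=\PP^1$, we can take $Y=Y_1$.
\end{lemma}

\begin{proof}
Take a smoothing with smooth total space; for $Y_2=\PP^1$, blow up a point of the trivial family. Let $K_{\rm rel}$ be the relative dualizing sheaf. The line bundle $K_{\rm rel}(-2R-(2k+1)Y_2)$ restricts to $K_{Y_i}(-2R_i)$ on $Y_i$. The two triples glue, because both fields lie in $\OO$ at the node. The glued triple extends to nearby fibres, because $\mathbb H^2$ vanishes as in Proposition \ref{prop good}. Degrees add, hence so do classes.

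The bundle $\Tt(R+kY_2)$ restricts to $\Nn$ on a nearby fibre, to $\Nn_1$ on $Y_1$, and to $\Nn_2(p_2)$ on $Y_2$. A section on the nodal curve which vanishes on $Y_1$ is thus a section of $\Nn_2$, so it is zero. Semicontinuity gives the inequality.
\end{proof}

A \emph{cluster} is a configuration on $(\PP^1,-(k+1)\infty)$, with $k\geq1$, such that $E$ is trivial and $H^0(\Nn)=0$. Its class has $\kappa=k$. The field $(zx+y)^2dz$ is a cluster of class $u$, since it has $\Nn=V\otimes\Oo(-1)$. Classes of clusters are closed under addition: glue two clusters to the standard configuration on $(\PP^1,k_1p_1+k_2p_2-(k_1+k_2+1)\infty)$.

Consider the rational polyhedral cone
\[
\Cc=\Big\{\gamma\text{ dominant}\ :\ \sum\delta_i=0,\ \kappa\geq0,\ \chi_\pi(\gamma)\leq0\text{ for all }\pi\Big\}.
\]
It meets $\{\kappa=0\}$ only in $0$. It contains the class of every cluster, because for admissible $\pi$ the subbundle $\fn_\pi\otimes K_Y(-R)$ of $\Nn$ has Euler characteristic $\chi_\pi$.

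\begin{proposition}\label{prop cone}
{\rm(a)} The cone $\Cc$ is spanned by finitely many classes of clusters $v_0=u,v_1,v_2,\dots$, such that for each $i\geq1$ we have $\chi_\pi(v_i)=0$ for some admissible $\pi$ with two blocks.

{\rm(b)} Let $\gamma$ be a rational dominant class with $\kappa>0$. Suppose that $\chi_\pi(\gamma)$ is maximal for an admissible $\pi$ with $s\geq2$ blocks, and let $I_j$ be the union of the first $j$ blocks. Then, modulo $\RR\mm$, we have $\gamma\equiv\gamma_0+\sum_{j<s}s_j\varpi_{I_j}$ with $s_j\geq0$, $\gamma_0\in\Cc$ and $\chi_\pi(\gamma_0)=0$.
\end{proposition}

\begin{proof}
We use induction on $l$, the case $l=1$ being clear. Start with (b). By \eqref{eq refine} the class of each block lies in its own cone, up to a twist. Let $r_a$ and $\mu_a$ be the rank and slope of the block $a$. For an interval $J\subset\{1,\dots,s\}$ put
\[
\chi_J=\sum_{a<b\text{ in }J}r_ar_b(\mu_a-\mu_b+\kappa).
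\]
Merging the blocks of $J$ lowers $\chi_\pi$ by $\chi_J$, so $\chi_J\geq0$. Now let the slopes vary by twisting the blocks. Modulo translations, the inequalities $\chi_J\geq0$ define a polyhedron. Its recession cone is $\{\mu_1\geq\dots\geq\mu_s\}$, which is spanned by the $\varpi_{I_j}$.

We determine its vertices. Suppose that $\chi_{J_1\cup J_2}=\chi_{J_2\cup J_3}=0$ for three consecutive non-empty intervals. As $\chi_{J_i}\geq0$, their slopes satisfy $\mu_{J_3}\geq\mu_{J_2}+\kappa\geq\mu_{J_1}+2\kappa$. Then
\[
\chi_{J_1\cup J_2\cup J_3}=-\chi_{J_2}+r_{J_1}r_{J_3}(\mu_{J_1}-\mu_{J_3}+\kappa)<0,
\]
which is impossible. So the intervals with $|J|\geq2$ and $\chi_J=0$ are nested or disjoint. At a vertex there are at least $s-1$ of them, so they form a binary tree with root $\{1,\dots,s\}$. At each node $J=J'\cup J''$ of the tree we have $\mu_{J''}=\mu_{J'}+\kappa$. In particular $\chi_\pi$ vanishes at the vertex, and so does the form attached to the two branches at the root.

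We claim that a sufficiently divisible multiple of a vertex is the class of a cluster twisted by a line bundle. Let $k$ be its last coordinate. The claim holds for the leaves of the tree by induction. At a node we are given twisted clusters on $S=\Oo(a)^{r'}$ and $Q=\Oo(a+k)^{r''}$. Since $H^1(S^*\otimes Q)=0$, every small deformation of an extension of $Q$ by $S$ is again such an extension. The slope is an integer, so a general extension $E$ is a twist of a trivial bundle.

The bundle $Q^*\otimes S(2k)$ is a sum of copies of $\Oo(k)$. Hence the two fields lift to $E$, and we can choose a lift whose value at $\infty$ lies in the open orbit. By \eqref{eq filtration} the bundle $\Nn$ is built from $\Nn_S$, $\Nn_Q$ and copies of $\Oo(-1)$, so it has no sections. By Proposition \ref{prop good} a small deformation of this triple is good. This proves the claim, and (b).

For (a), take a rational point of $\Cc$ and subtract the largest possible multiple of $u$. The result is $0$, or it satisfies the hypothesis of (b) with $\chi_\pi=0$. In the second case all $s_j$ vanish, so it is a convex combination of vertices as above. Apply this to a finite set of generators of $\Cc$.
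\end{proof}

Let $\mathcal P_C$ be the set of integral dominant classes with $\kappa\geq0$ and $\chi_\pi\leq C$ for all $\pi$. Those with $0\leq\sum\delta_i\leq n-1$ are the lattice points of a polyhedron with recession cone $\Cc$. So every $\gamma\in\mathcal P_C$ can be written as
\begin{equation}\label{eq decomposition}
\gamma\equiv\beta+\sum t_iv_i\pmod{\ZZ\mm},\qquad t_i\in\ZZ_{\geq0},
\end{equation}
with $\beta$ in a fixed finite subset of $\mathcal P_C$.

\begin{lemma}\label{lem bounded}
There is a constant $C=C(n)$ with the following property. For every curve $X$ and every type $\alpha$ of rank $n$, there is a type $\alpha_1$ of rank $n$ with $\nu(\alpha_1)\leq C$ and $c(\alpha)-\nu(\alpha)\leq c(\alpha_1)-\nu(\alpha_1)$.
\end{lemma}

\begin{proof}
If $\nu(\alpha)>n$, then Proposition \ref{prop cone}(b) applies to $\alpha$. Taking integer parts we get $\alpha\equiv\beta+\sum t_iv_i+\sum s_j\varpi_{I_j}$. Here $t_i,s_j\in\ZZ_{\geq0}$, only $v_i$ with $\chi_\pi(v_i)=0$ occur, and $\beta$ lies in a fixed finite set of dominant classes. Put $N_j=\chi_\pi(\varpi_{I_j})$; this is the number $r(n-r)$ of Proposition \ref{prop c}(c). For any $\pi'$, the number $\chi_{\pi'}(\alpha)+b(\pi')-\sum s_jN_j$ equals
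\[
\big(\chi_{\pi'}(\beta)+b(\pi')\big)+\sum t_i\chi_{\pi'}(v_i)+\sum s_j\big(\chi_{\pi'}(\varpi_{I_j})-N_j\big).
\]
The first term is bounded in absolute value by a constant $T$. All other terms are $\leq0$, and they vanish for $\pi'=\pi$.

If all $s_j\leq2T+1$, then $\nu(\alpha)$ is bounded. If some $s_j>2T+1$, then $\alpha-\varpi_{I_j}$ is a type, and any $\pi'$ which computes $\nu(\alpha-\varpi_{I_j})$ has $\chi_{\pi'}(\varpi_{I_j})=N_j$. Hence $\nu(\alpha)\geq\nu(\alpha-\varpi_{I_j})+N_j$. By Proposition \ref{prop c}(c) we may replace $\alpha$ by $\alpha-\varpi_{I_j}$. This lowers $\nu$, so the process ends.
\end{proof}

\section{Proof of Theorem \ref{thm every}}

We may assume that $l\geq2$. Let $Z\subset\GL_n$ be the centralizer of $e$, with Lie algebra $\fz$. Identify $V$ with $xV=[e,\fg]=\fz^\perp$. Then both $\SL_2$ and $Z$ act on $V$. Let $\Gamma\subset\GL(V)$ be the connected algebraic group which they generate.

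The group $\Gamma$ preserves the Kirillov form $\omega(v,[e,a])=\tr(va)$. For $Z$ this is clear. For $\SL_2$, pull back the Kirillov form at $\ell^2$ by $V\to\ell V$. The result is regular in $\ell\in\CC^2\setminus\{0\}$ and homogeneous of degree $0$, hence constant. Put $q(v)=\omega(ev,v)$.

\begin{lemma}\label{lem algebra}
If $0\neq v\in V$, then $q$ does not vanish identically on $\Gamma v$.
\end{lemma}

\begin{proof}
Write $\CC^n=B\oplus B'$ as an $\SL_2$-module, where $B=\CC^r\otimes\CC^l$ is the sum of the Jordan blocks of size $l$. Let $\fa=M_{2l-2}\otimes\Sym^{2l-2}\CC^2\subset\End(B)$. In terms of matrix units, its highest and lowest weight spaces are $\mathfrak{gl}_r\otimes E_{1l}$ and $\mathfrak{gl}_r\otimes E_{l1}$. The span of $\fa\cdot\fa$ is $\SL_2$-stable and contains $\mathfrak{gl}_r\otimes E_{11}$, so it is all of $\End(B)$.

Let $W$ be the span of $\Gamma v$. Then $W=[e,\fg']$ for an $\SL_2$-submodule $\fg'\subset\fg$ without trivial summands. We first show that $\fg'\cap\fa\neq0$. Otherwise $\fg'$ is orthogonal to $\fa$. For $\zeta\in\fz$ consider the form $\tr(\zeta[w,a])=\tr([\zeta,w]a)$ on $\fg'\times\fa$. It vanishes on $W\times\fa$, because $[\zeta,W]\subset W$. It is $e$-invariant, so it also vanishes on $\fg'\times[e,\fa]$. On two lowest weight vectors it vanishes because their bracket has weight $<2-2l$. So the $\SL_2$-module $[\fg',\fa]$ is orthogonal to $\fz$, and hence is zero. It follows that $W\subset\End(B')$. If $\zeta:B\to B'$ commutes with $e$ and $w\in W$, then $w\zeta=[w,\zeta]\in W$, so $w\zeta=0$. The images of these $\zeta$ span $B'$. Thus $W=0$, a contradiction.

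Hence some $w\in\Gamma v$ has a non-zero component $w_-$ in the lowest weight space $V_{3-2l}$. Write $w_-=[e,b\otimes E_{l1}]$ with $0\neq b\in\mathfrak{gl}_r$.

Suppose that $q$ vanishes on $\Gamma v$. The elements $T$ of $\mathrm{Lie}(\Gamma)$ such that $\omega(T\cdot,\cdot)$ vanishes as a quadratic form on $\Gamma v$ form an ideal. It contains $e$, hence $h$, hence every element of non-zero weight.

Let $a=a_0\otimes E_{1l}\in\fz$ with $a_0$ of rank one. For $w'\in V$ we have $[a,[a,w']]=-2\tr(aw')a=0$. So, as operators on $V$, we have $T:=[a,[a,f]]=-2afa$. This operator has weight $4l-6>0$, and its quadratic form depends only on the component in $V_{3-2l}$. Therefore
\[
0=\omega(Tw,w)=2\omega(f[e,D],[e,D]),\qquad D=a_0b\otimes E_{11}-ba_0\otimes E_{ll}.
\]
Write $D=\sum D_j$ with $D_j\in M_{2j}\otimes x^jy^j$. By the definition of the action on $V$ we have $f[e,D_j]=j^2D_j$. Hence
\[
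\sum_j j^2\tr(D_j^2)=0 .
\]
On real diagonal $l\times l$ matrices modulo scalars, the same sum defines a positive definite form $\|\cdot\|^2$. If $b$ is a scalar, take $a_0$ idempotent; the sum is then $b^2\|E_{11}-E_{ll}\|^2$. Otherwise take $a_0$ with $a_0^2=0$ and $\tr(a_0b)\neq0$; the sum is then $\tr(a_0b)^2(\|E_{11}\|^2+\|E_{ll}\|^2)$. Neither is zero.
\end{proof}

The quadratic forms $q\circ\rho$, for $\rho\in\Gamma$, span a space of finite dimension. So there is a $k_0\geq1$ such that, for every $v\neq0$, we have $q(\rho v)\neq0$ for some word
\[
\rho=h_js_j\cdots h_1s_1h_0,\qquad j\leq k_0,\quad h_i\in Z,\quad s_i\in\SL_2 .
\]

\begin{lemma}\label{lem kill}
Consider a configuration for which $R$ has multiplicity $k\geq k_0$ at $p$, and suppose that some section $\psi$ of $\Nn$ does not vanish at $p$. Then the configuration can be changed in a small disc around $p$ so that $h^0(\Nn)$ drops. The multiplicity at $p$ decreases by some $i\leq k_0$, the class increases by $iu$, and $\Nn$ undergoes a finite sequence of arbitrarily small deformations.
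\end{lemma}

\begin{proof}
Choose a coordinate $z$ at $p$ and a frame of $E$ in which $\phi=z^{2k}e\,dz$. Then $\Nn=z^kxV\otimes\Oo\,dz$ near $p$, and $\psi$ has a non-zero value $v\in V$. Choose a word $\rho$ with $q(\rho v)\neq0$. Changing the frame, we may assume that $h_0=1$. We use induction on $j$, assuming only that $k\geq j$.

If $j=0$, reglue $E$ around $p$ by $\exp(\varepsilon e/z)$. The obstruction in $H^1(\Nn)$ to extending $\psi$ to first order in $\varepsilon$ pairs with $\psi$ to give $\pm q(v)\neq0$. So $h^0(\Nn)$ drops for small $\varepsilon\neq0$.

If $j>0$, write $\rho=\rho's$ with $s\in\SL_2$. After perturbing $s$, the vector $y'=s^{-1}x$ is not proportional to $x$. Let $f'\in\mathfrak{sl}_2$ be the nilpotent with $f'x=y'$, and reglue $E$ by $\exp(\varepsilon f'/z)$. On the disc the field becomes $\ell_\varepsilon^2dz$, where
\[
\ell_\varepsilon=z^{k-1}(zx+\varepsilon y').
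\]
For $\varepsilon\neq0$ this is a configuration with multiplicity $k-1$ at $p$. The line spanned by $x$ has lost one in degree, just as in \eqref{eq standard} when $R$ is replaced by $R-p$. So the class has increased by $u$. For all $\varepsilon$, including $\varepsilon=0$, we have $\Nn_\varepsilon=\ell_\varepsilon V\otimes\Oo\,dz$ on the disc. Thus the $\Nn_\varepsilon$ form a family of vector bundles.

If $h^0$ drops in this family, we are done. Otherwise $\psi$ extends to sections $\psi_\varepsilon=\ell_\varepsilon v_\varepsilon(z)dz$, with $v_\varepsilon(0)\to v$. Fix a small $\varepsilon\neq0$. Let $\tau\in\SL_2$ be diagonal with $\tau x=\varepsilon^{-1}x$. Near $p$ there is an $\SL_2$-valued change of frame which sends $zx+\varepsilon y'$ to $x$ and equals $\tau s$ at $p$. In the new frame $\psi_\varepsilon$ has the value $\tau sv_\varepsilon(0)$. On $V$ the element $\tau$ acts as a scalar multiple of $\mathrm{Ad}(\tau)$, so it normalizes $Z$ and rescales $q$. Hence the induction hypothesis applies with the shorter word $\tau\rho'\tau^{-1}$.
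\end{proof}

We will use the following standard fact in characteristic zero. If $D$ is an effective divisor with given multiplicities at general points, and $L$ is a fixed line bundle, then
\begin{equation}\label{eq general points}
h^0(L(-D))=\max(0,h^0(L)-\deg D).
\end{equation}

\begin{proposition}\label{prop base}
For every dominant $\delta\in\ZZ^l$ there are integers $B$ and $M$, independent of $X$ and $g$, with the following properties. Let $R$ be an effective divisor of degree $g-1$ with given multiplicities at general points of $X$.
\begin{itemize}
\item[(a)] There is a configuration on $(X,R)$ of class $(\delta,0)$ with $h^0(\Nn)\leq B$.
\item[(b)] Suppose that $R$ has multiplicity $k_0$ at $p_1,\dots,p_M$. Then there is a configuration on some $(X,R')$, of class $(\delta,\deg(R-R'))$, with $h^0(\Nn)\leq1$. Here $0\leq R'\leq R$, and $R'$ differs from $R$ only at $p_1,\dots,p_M$.
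\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix a good triple of class $(\delta,0)$ on $\PP^1$ with $L=\Oo$. Over the function field it is isomorphic to $(\Oo^n,e)$. So it is obtained from $(\Oo^n,e)$ by changing the lattice at finitely many points. Make the same changes to the standard configuration on $(X,R)$, at general points of $X$. The result has class $(\delta,0)$. If $\Nn_0$ is the bundle in \eqref{eq standard}, then $\Nn\subset\Nn_0(\Delta)$, for an effective divisor $\Delta$ at these points whose degree depends only on $\delta$. By \eqref{eq general points} and Serre duality each line bundle $\theta^{1-j}(jR)$ has $h^0\leq1$. So we can take $B=(1+\deg\Delta)\dim V$.

(b) Choose a basis $(\zeta_a)$ of $\fz$ and general points $q_a$. Put $\Delta'=\Delta+\sum q_a$ and $M=B+\deg\Delta'+1$. Let $\Sigma$ be any sum of more than $\deg\Delta'$ distinct points among $p_1,\dots,p_M$. By \eqref{eq general points} the line bundle $\theta^{1-j}(jR+\Delta'-\Sigma)$ has no sections if $j\leq0$. Applying \eqref{eq general points} to its Serre dual, we find that it has none if $j\geq2$, and only the constants if $j=1$. So every section of $\Nn(\sum q_a-\Sigma)$ is a constant $v\in V_1$. In particular it has no pole at any $q_a$.

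Reglue $E$ around each $q_a$ by $\exp(\varepsilon\zeta_a/z_a)$, using a coordinate $z_a$ and a frame in which $\phi=e\,dz_a$. A section $v$ of $\Nn(-\Sigma)$ extends to first order only if the $[\zeta_a,v]/z_a$ are the polar parts of a section of $\Nn(\sum q_a-\Sigma)$. So $v$ must commute with $\fz$, and it is then a polynomial in $e$. As $v\in V_1$, it lies in $\CC e$. Thus for small $\varepsilon\neq0$ we have
\begin{equation}\label{eq sigma}
h^0(\Nn)\leq B,\qquad h^0(\Nn(-\Sigma))\leq1\quad\text{for all }\Sigma .
\end{equation}
Now apply Lemma \ref{lem kill} for as long as some section of $\Nn$ is non-zero at a point $p_i$ not yet used. The inequalities \eqref{eq sigma} persist by semicontinuity. The process stops after at most $B$ steps. Then all sections vanish on the sum $\Sigma$ of the unused points, so $h^0(\Nn)\leq1$.
\end{proof}

We now finish the proof of the theorem. The lower bound is Proposition \ref{prop c}(b). For the upper bound, Lemma \ref{lem bounded} allows us to assume that $\alpha\in\mathcal P_C$. Write $\alpha$ as in \eqref{eq decomposition}, with $\beta=(\delta,\kappa_0)$. Let $R$ consist of $\kappa_0$ simple points and, for each $i$, of $t_i$ points of multiplicity $\kappa(v_i)$. Take the configuration of Proposition \ref{prop base}(a), and glue a cluster of class $u$ or $v_i$ at each point of $R$. By Lemma \ref{lem glue} we obtain a triple of class $\alpha$ on $X$, with $L=K$ and $h^0(\Tt)\leq B$. Only finitely many $\delta$ occur, so $c(\alpha)$ is bounded in terms of $n$.

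For the last assertion, choose $M$ large enough for all the classes $\beta$ which occur in \eqref{eq decomposition} for $\mathcal P_0$. If $C_n$ is large, the hypothesis gives $\chi_\pi(\alpha-Mk_0u)\leq0$ for all $\pi$. Adding the inequalities for a partition and its reverse shows that $g-1\geq Mk_0$. Hence $\alpha-Mk_0u\in\mathcal P_0$. Choose $R$ as above for this class, and add $M$ further points of multiplicity $k_0$. Use Proposition \ref{prop base}(b), and glue clusters as before, taking multiples of $u$ at the further points. We obtain a triple of class $\alpha$ with $h^0(\Tt)\leq1$. So $c(\alpha)=1$. \qed

\section{Proof of Theorem \ref{thm general}}

We first study extensions of two almost general bundles. Until Lemma \ref{lem tail} the curve $X$ is arbitrary, and ``$g$ large'' means large in terms of the ranks and of an integer $C\geq0$. Write $\chi(F,G)=\chi(F^*\otimes G)$, and let $\Bun_F$ be the stack of bundles with the rank and degree of $F$. A pair $(F,G)$ is \emph{$C$-general} if it is a general point of an irreducible substack of $\Bun_F\times\Bun_G$ of codimension at most $C$. The first lemma is a variant of Hirschowitz's dimension count \cite{Hi,RT}.

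\begin{lemma}\label{lem H}
Let $(F,G)$ be $C$-general, let $g>2C$, and let $\xi:F\to G$ be non-zero. Then $\chi(F,G)\geq-C$. If $\xi$ does not have maximal generic rank, then $\chi(F,G)\geq g-1-3C$.
\end{lemma}

\begin{proof}
Let $F_1$ and $I$ be the kernel and image of $\xi$, let $J$ be the saturation of $I$, and put $G_1=G/J$. Such data form a stack of dimension
\[
\dim\Bun_F+\dim\Bun_G+\chi(F_1,I)+\chi(I,J)+\chi(J,G_1).
\]
So the sum of the last three terms is at least $-C$. This sum is at most $\chi(F,G)-\chi(F_1,G_1)$, which settles the case of maximal rank. Suppose that $F_1$ and $G_1$ are non-zero. Counting bundles with a subbundle gives $\chi(F_1,I)\geq-C$ and $\chi(J,G_1)\geq-C$. Hence $\mu(G_1)-\mu(F_1)\geq2(g-1-C)$, and so $\chi(F_1,G_1)\geq g-1-2C$.
\end{proof}

\begin{lemma}\label{lem Z}
Let $(S,Q)$ be $C$-general with $|\chi(S,Q)|\leq C$, and let $g$ be large. If $\psi_S,\psi_Q$ are nilpotent Higgs fields and $\psi_Q\xi=\xi\psi_S$ for some non-zero $\xi:S\to Q$, then $\psi_S=\psi_Q=0$.
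\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem H} the map $\xi$ has maximal rank. Dualizing if necessary, we may assume that it is injective. Then $\psi_Q\neq0$, and $S$ is a $\psi_Q$-invariant subsheaf of $Q$. Put $r=\rk S$. Fix an irreducible family of such triples $(S\subset Q,\psi_Q)$ which dominates the given substack. Both the triples and the pairs $S\subset Q$ form families of dimension at least
\[
\dim\Bun_Q+r^2(g-1)-C.
\]
The pairs $(Q,\psi_Q)$ form a family of dimension at most $\dim\Bun_Q$, by \cite{L}.

Suppose first that $\rk Q=r$. The colength $t$ of $S$ satisfies $rt=r^2(g-1)+\chi(S,Q)$. We pass from $Q$ to $S$ by $t$ invariant elementary modifications. Each depends on at most $r-1$ parameters, because $\psi_Q\neq0$. Hence $(r-1)t\geq r^2(g-1)-C$, that is, $t\leq2C$. This is false for $g$ large.

Suppose now that $\rk Q>r$. Let $\bar S$ be the saturation of $S$, let $t$ be the length of $\bar S/S$, and put $G=Q/\bar S$. Then $\chi(\bar S,G)=\chi(S,Q)-t\rk Q+r^2(g-1)$. The choice of $S\subset\bar S$ accounts for at most $rt$ parameters. So the triples $(\bar S\subset Q,\psi_Q)$ and the pairs $\bar S\subset Q$ form families of dimension at least
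\begin{equation}\label{eq lower}
\dim\Bun_Q+\chi(\bar S,G)-2C+t.
\end{equation}
The stack of all pairs $\bar S\subset Q$ has dimension $\dim\Bun_Q+\chi(\bar S,G)$. Hence $t\leq2C$, and $(\bar S,G)$ is $2C$-general.

Let $D$ be a sum of $2C+1$ general points. For $g$ large we have $\chi(G,\bar S\otimes K(D))<-2C$. By Lemma \ref{lem H} and Serre duality, $H^1(\bar S^*\otimes G(-D))=0$. So at $\bar S$ the Quot scheme of $Q$ is smooth of dimension $\chi(\bar S,G)$, and its evaluation map to $\prod_{p\in D}\mathrm{Gr}(r,Q_p)$ is smooth. Invariance under $\psi_Q(p)\neq0$ is a proper closed condition on each factor. Hence the triples form a family of dimension at most $\dim\Bun_Q+\chi(\bar S,G)-2C-1$. This contradicts \eqref{eq lower}.
\end{proof}

\begin{proposition}\label{prop wall}
Let $\pi$ be admissible with two blocks, of types $\alpha'$ and $\alpha''$, and put $\chi=\chi_\pi(\alpha)$. Suppose that $|\chi|\leq C$, that $c(\alpha)\leq C$, and that $g$ is large. Then
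\[
c(\alpha)\leq\max\big(1,\ c(\alpha')+c(\alpha'')+\chi\big).
\]
\end{proposition}

\begin{proof}
Let $(E,\phi)$ be general in $\Lambda_\alpha$. The fibre of $\Lambda_\alpha$ over $E$ is the conormal space $N$ to $Z_\alpha$, of dimension $c=c(\alpha)$. The partition $\pi$ gives an extension $0\to S\to E\to Q\to0$, with class $\eta\in H^1(Q^*\otimes S)$. Put
\[
A=\Hom(Q,S\otimes K),\qquad U=\Hom(S,Q).
\]
Then $\dim A-\dim U=\chi$. By \eqref{eq filtration} we have $\dim A\leq c$, so $\dim U\leq2C$. The stack of all extensions with these ranks and degrees has dimension $\dim\Bun-\chi$. Those which arise from $\Lambda_\alpha$ therefore form a substack $\Ww$ of codimension at most $c-\chi\leq2C$. In particular $(S,Q)$ is $2C$-general. By Lemma \ref{lem H} all non-zero elements of $A$ and $U$ have maximal rank.

\emph{Step 1: every $\psi\in N$ preserves $S$.} Consider the determinant map from the Quot scheme of $E$ to $\mathrm{Pic}(X)$. Up to sign, its differential at $S$ is the map $U\to H^1(\Oo)$, $\xi\mapsto\tr(\xi\eta)$. We claim that it is injective; for $n=2$ a similar count is made in \cite[\S2]{PP}. If it kills some $\xi\neq0$, then $\eta$ annihilates the $g$-dimensional subspace $\xi\cdot H^0(K)$ of $\Hom(S,Q\otimes K)$. For fixed $(S,Q)$, such $\eta$ form a set of codimension at least $g-\dim U+1>2C$. This contradicts the bound on the codimension of $\Ww$.

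A general $\psi\in N$ determines a subbundle $S_\psi$. The rational map $\psi\mapsto\det S_\psi$ from the vector space $N$ to $\mathrm{Pic}(X)$ is constant. By the claim, $S_\psi$ is constant.

\emph{Step 2: the case $l=2$.} Let $\Ww'$ be the image of $\Ww$ in $\Bun_S\times\Bun_Q$. For any $l$, the dimension of $U$ is constant on $\Ww'$ near $(S,Q)$. So the Petri map
\begin{equation}\label{eq petri}
A\otimes U\to H^0(\End(S)\otimes K)\oplus H^0(\End(Q)\otimes K),\qquad\psi\otimes\xi\mapsto(\psi\xi,-\xi\psi),
\end{equation}
takes values in the conormal space to $\Ww'$. It kills no non-zero pure tensor, since $\psi$ and $\xi$ have maximal rank.

If $l=2$, the elements of $N$ induce zero on $S$ and $Q$, so $c\leq\dim A$. If $U=0$, this gives $c\leq\chi$. If $U\neq0$, the image of \eqref{eq petri} has dimension at least $\dim A+\dim U-1$, by Hopf's lemma on bilinear maps without zero divisors. It also has dimension at most $c-\chi\leq\dim U$. So $c\leq\dim A\leq1$.

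\emph{Step 3: the case $l\geq3$.} For a pair of Higgs fields $\bar\psi=(\psi_S,\psi_Q)$ and $\xi\in U$, write $[\bar\psi,\xi]=\psi_Q\xi-\xi\psi_S$. The pair $\bar\phi$ induced by $\phi$ is non-zero. By Lemma \ref{lem Z}, the map $[\bar\phi,\cdot]$ is injective on $U$. By Serre duality this says that $\mathbb H^2$ vanishes for the complex $Q^*\otimes S\to Q^*\otimes S\otimes K$, which is the relative deformation complex of $\Ll_\alpha\to\Ll_{\alpha'}\times\Ll_{\alpha''}$. So this morphism is dominant, and $\Ww'$ is dense in $Z_{\alpha'}\times Z_{\alpha''}$. Its conormal space $\bar N$ at $(S,Q)$ has dimension $c(\alpha')+c(\alpha'')$ and consists of nilpotent pairs.

The obstruction to lifting a pair to $E$ is the linear map
\[
o_\eta:\bar N\to U^*,\qquad o_\eta(\bar\psi)(\xi)=\langle\eta,[\bar\psi,\xi]\rangle .
\]
By Step 1 there is a map $N\to\ker o_\eta$ with kernel contained in $A$. Thus
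\begin{equation}\label{eq kernel}
c\leq\dim A+\dim\ker o_\eta .
\end{equation}
If $o_\eta$ is surjective, the right side is $\chi+\dim\bar N$, and we are done.

Otherwise let $U'\neq0$ be the annihilator of the image of $o_\eta$. We argue as for $1$-generic matrices \cite{E}. Fix $(S,Q)$. By Lemma \ref{lem Z}, the pairs $(\eta,\bar\phi)$ with $\bar\phi\neq0$ and $o_\eta(\bar\phi)=0$ form a vector bundle over $\bar N\setminus\{0\}$. Our pair is a general point of it, so the rank of $o_\eta$ is constant nearby. A class $\dot\eta$ is the first component of a tangent vector exactly when $o_{\dot\eta}(\bar\phi)$ lies in the image of $o_\eta$, that is, when $\dot\eta$ annihilates $[\bar\phi,U']$. Since the rank is constant, $\dot\eta$ then annihilates $[\bar\psi,U']$ for every $\bar\psi\in\ker o_\eta$. Hence
\[
[\bar\psi,U']\subset[\bar\phi,U'] .
\]
This inclusion defines an endomorphism of $U'$. An eigenvector $\xi$ satisfies $[\bar\psi-t\bar\phi,\xi]=0$ for some $t\in\CC$, and Lemma \ref{lem Z} gives $\bar\psi=t\bar\phi$. So $\dim\ker o_\eta=1$.

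Finally, suppose that $\psi\in A$ and $\xi\in U$ are non-zero. Since \eqref{eq petri} takes values in $\bar N$, the pair $(\psi\xi,\xi\psi)$ is nilpotent. It is non-zero and it is intertwined by $\xi$, contrary to Lemma \ref{lem Z}. So $A=0$, and \eqref{eq kernel} gives $c\leq1$.
\end{proof}

We now vary the curve. The stacks $\Ll^\sigma_\alpha$ form a smooth family over the moduli stack of curves, again because $\mathbb H^2$ vanishes. By Proposition \ref{prop c}(a), $c(\alpha)$ is therefore upper semicontinuous in $X$. For an integral dominant class $\gamma$ with $\kappa\geq1$, let $\bar c(\gamma)$ be its value on a general curve of genus $\kappa+1$.

\begin{lemma}\label{lem tail}
If $v$ is the class of a cluster, then $\bar c(\gamma+v)\leq\bar c(\gamma)$.
\end{lemma}

\begin{proof}
Put $k=\kappa(v)$. Let $Y$ be a curve of genus $k$, with general points $p$ and $q$. The standard configuration on $(Y,kq-p)$ has class $0$. For $j\geq1$ we have $h^0(\theta^{1+j}(jp))=jk$, so $\theta^{1+j}(jp-jkq)$ has no sections by \eqref{eq general points}. By Serre duality no summand of $\Nn$ in \eqref{eq standard} has sections. Gluing the cluster at $q$ gives a configuration on $(Y,-p)$ of class $v$, with $H^0(\Nn)=0$. Now glue this, at a general point, to a general triple of class $\gamma$ on a general curve. Lemma \ref{lem glue} and Proposition \ref{prop c}(a) give the result.
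\end{proof}

We prove the theorem by induction on $n$. The case $l=1$ is clear. By Proposition \ref{prop c}(b) and Lemma \ref{lem bounded}, it is enough to prove $c\leq\nu$ for the types with $\nu\leq C(n)$. In each genus there are finitely many of these modulo $\ZZ\mm$. So it suffices to show that $\bar c\leq\nu$ for all such types when $\kappa$ is large.

Suppose that there are counterexamples with $\kappa\to\infty$. Pass to a subsequence, and absorb the bounded coefficients in \eqref{eq decomposition} into $\beta$. We may then assume that the $m_i$ are fixed and that the counterexamples have the form
\[
\beta+\sum_{i\in I}t_iv_i ,
\]
where $\beta$ and $I\neq\emptyset$ are fixed and every $t_i$ tends to infinity. Since $\chi_\pi(v_i)\leq0$, there is a $T\geq1$ such that $\nu$ takes a constant value $\nu_0\geq1$ on the classes of this form with all $t_i\geq T$. Choose one $v=v_i$ with $i\in I$, and put
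\[
\gamma_t=\beta+T\sum_{i\in I}v_i+tv .
\]
By Lemma \ref{lem tail}, we reach a contradiction once we find one $t\geq0$ with $\bar c(\gamma_t)\leq\nu_0$.

If $v=u$, then $\chi_\pi(\gamma_t)\to-\infty$ for all non-trivial $\pi$. Theorem \ref{thm every} gives $\bar c(\gamma_t)=1$ for large $t$.

Otherwise Proposition \ref{prop cone}(a) provides an admissible $\pi$ with two blocks such that $\chi_\pi(\gamma_t)$ is constant. By Lemma \ref{lem tail}, $\bar c(\gamma_t)$ is bounded. So Proposition \ref{prop wall} applies for large $t$, and the induction hypothesis applies to the two blocks $\gamma_t'$ and $\gamma_t''$. Using \eqref{eq refine} we obtain
\[
\bar c(\gamma_t)\leq\max\big(1,\ \nu(\gamma'_t)+\nu(\gamma_t'')+\chi_\pi(\gamma_t)\big)\leq\nu(\gamma_t)=\nu_0 .
\]
This completes the proof. \qed

\section{Proof of Corollary \ref{cor}}

The wobbly locus is the union of the $Z_\alpha$ with $l\geq2$, and it has pure codimension one \cite{FK}. Its components are therefore the $Z_\alpha$ with $c(\alpha)=1$. They are distinct, because $Z_\alpha$ determines its conormal variety $\Lambda_\alpha$. The first assertion now follows from Theorem \ref{thm general}.

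On an arbitrary curve we use Theorem \ref{thm every}. A type with $c(\alpha)=1$ has $\chi_\pi\leq1$ for all $\pi$. Conversely, a type with $l\geq2$ and $\chi_\pi\leq-C_n$ for all non-trivial $\pi$ has $c(\alpha)=1$. In degree $d$ there are $O(g^{l-1})$ types of the first kind with $l$ parts, so only $l=n$ contributes to the leading term.

For $l=n$ the differences $a_i=\delta_i-\delta_{i+1}\geq0$ range over a coset of a sublattice of index $n$ in $\ZZ^{n-1}$. The admissible partitions are the divisions into intervals, and for them the inequalities $\chi_\pi\leq0$ define $(g-1)P_n$. Both counts are thus $\frac1n\operatorname{vol}(P_n)g^{n-1}+O(g^{n-2})$. \qed

\end{document}
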